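# A short proof of the detection boundary for sparse single index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Zhao and Liu showed that tests based on sliced inverse regression detect a sparse single index signal once its generalized signal-to-noise ratio is of larger order than $(\sqrt p\wedge s\log p)/n$. With additive noise, being of larger order than $n^{-1/2}$ also suffices. We give a short, self-contained proof for the same tests under weaker assumptions. It rests on a second-moment estimate for one slice mean and a change of variables in the plane. We also prove the lower bound directly, and correct it in a narrow range of sparsities where the printed rate is too large.

## 1. Previous results and what is new

For sparse linear regression, the detection boundary was found by Ingster, Tsybakov and Verzelen [2] and by Arias-Castro, Candès and Plan [3], for $s$ a fixed power of $p$. Carpentier et al. [4] refined the rate for general $s$.

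Lin, Zhao and Liu [1] extended the boundary to single index models, using Li's sliced inverse regression (SIR) [5]. They take the lower bound from [2, 3]. Their upper bounds, Theorems 1–4 of [1], use:

- the "key lemma" of [6], an exponential deviation inequality for the SIR matrix under a *sliced stability* condition;
- a Wishart deviation bound and a block-matrix perturbation lemma;
- a union bound over supports, and a duality bound for a semidefinite program [7];
- a concentration inequality for the ANOVA statistic.

The first two items are quoted in [1] without proof. Huang, Tian and Lin [8] later proved the key lemma under a weak form of sliced stability. I know of no simpler proof of the detection theorem than that of [1].

**What is new.** Section 3 proves Theorems 1–4 of [1] together, without any of these tools. Its probabilistic estimates are Markov's inequality, Cauchy–Schwarz and the tail bound for one normal variable. The proof also gives more:

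- It removes the row sparsity of $\Sigma$ (condition A3 of [1]) and the restriction $s^2\log^2p\wedge p\ll n$.
- It removes the sub-Gaussian and variance assumptions on the additive link (condition B of [1]).
- It weakens sliced stability to a condition on one slice.
- It yields a test that adapts to $s$, which the tests of [1] do not.

**Two corrections to the printed statements.** First, sliced stability is used in the proofs of [1], through its Lemma 4, but is omitted from its theorem statements. Some such condition is necessary. Second, the lower bound printed in [1] is too large when $s$ is slightly below $\sqrt p$. Section 5 proves both assertions and gives the correct rate. The main proofs do not depend on that section.

## 2. Statements

### The model

We observe $n$ independent copies of $(x,y)$, where $x\sim N(0,\Sigma)$ in $\mathbb R^p$, $p\ge2$, and $K^{-1}I\preceq\Sigma\preceq KI$. Let $\varepsilon\sim N(0,1)$ be independent of $x$, and let $\beta$ be a unit vector with at most $s$ nonzero entries.

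- **General model.** Under the null, $y$ is independent of $x$. Under the alternative, $y=f(\beta\cdot x,\varepsilon)$.
- **Additive model.** Under the null, $y=\varepsilon$. Under the alternative, $y=f(\beta\cdot x)+\varepsilon$.

The generalized signal-to-noise ratio $\lambda$ is the largest eigenvalue of $\Lambda=\operatorname{var}(\mathbb E[x\mid y])$.

All of $p,s,\Sigma,\beta,f$ may depend on $n$. The number $K$, and the numbers $H,k,\kappa$ below, are constants. We write $a\ll b$ for $a/b\to0$. The upper bounds hold along every sequence of models satisfying the hypotheses, and hence uniformly.

### The tests

As in [1], let $n=cH$. Sort the sample by $y$ and cut it into $H$ slices $S_1,\dots,S_H$ of size $c$. Put
$$\bar x_h=\frac1c\sum_{i\in S_h}x_i,\qquad \widehat\Lambda=\frac1H\sum_{h=1}^H\bar x_h\bar x_h^\top .$$

Ties are broken at random. Formally, we sort by $U=G(y-)+V\,(G(y)-G(y-))$, where $G$ is the distribution function of $y$ and $V$ is an independent uniform variable. Then $U$ is uniform on $(0,1)$, $y$ is a nondecreasing function of $U$, and $\mathbb E[x\mid U]=\mathbb E[x\mid y]$. For continuous $y$, simply $U=G(y)$.

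Fix an integer $k\ge1$. The statistics are
$$T_1=\lambda_{\max}(\widehat\Lambda)-\frac{\operatorname{tr}\Sigma}{n},\qquad T_3=\frac1n\sum_{i=1}^n(y_i^2-1),$$
and $T_2$, which may be any one of
$$T_2^{\rm sp}=\max_{|v|=1,\ |v|_0\le ks}v^\top\widehat\Lambda v,\qquad
T_2^{\rm sdp}=\max_{\substack{M\succeq0,\ \operatorname{tr}M=1\\ \sum_{i,j}|M_{ij}|\le ks}}\operatorname{tr}(\widehat\Lambda M),\qquad
T_2^{\rm diag}=ks\max_j\widehat\Lambda_{jj}.$$
The first two choices are those of [1]. The corresponding noise levels are
$$r_1=\frac{\sqrt p}{n},\qquad r_2=\frac{s\log p}{n},\qquad r_3=\frac1{\sqrt n}.$$

### The regularity condition

Let $I_h=((h-1)/H,\,h/H]$ and $\mu_h=\mathbb E[x\mid U\in I_h]$. We assume that, for some constant $\kappa>0$,
$$\max_h|\mu_h|^2\ge\kappa\lambda. \tag{S}$$

Sliced stability implies (S). Let $e$ be a unit top eigenvector of $\Lambda$. Applied to the quantile slices and the direction $e$, Definition 1 of [1] gives, for large $H$,
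$$\frac1H\sum_h\operatorname{var}\big(e\cdot\mathbb E[x\mid y]\ \big|\ U\in I_h\big)\le aH^{-\vartheta}\lambda,$$
with constants $a,\vartheta>0$. (If $y$ has atoms, that definition is vacuous for large $H$, so we read it with $U$ in place of $y$.) By the law of total variance, the left side equals $\lambda-H^{-1}\sum_h(e\cdot\mu_h)^2$. So (S) holds with $\kappa=1/2$ when $H$ is a large enough constant, as [1] also requires. The weak sliced stability of [8] implies (S) in the same way.

### The theorems

**Theorem 1 (upper bound).** *Choose any thresholds $\tau_j\gg r_j$.*

*(a) In the general model, reject when $T_1>\tau_1$ or $T_2>\tau_2$. The type I error tends to $0$. The type II error tends to $0$ if (S) holds and $\lambda\gg\tau_1\wedge\tau_2$.*

*(b) In the additive model, reject also when $T_3>\tau_3$. The type I error tends to $0$. The type II error tends to $0$ if (S) holds and $\lambda\gg\tau_1\wedge\tau_2\wedge\tau_3$.*

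The choice $T_2^{\rm sp}$ gives Theorems 1 and 2 of [1], and $T_2^{\rm sdp}$ gives its Theorems 3 and 4. To detect all $\lambda\ge\lambda_0$, where $\lambda_0\gg r:=\min_jr_j$, take $\tau_j=r_j\sqrt{\lambda_0/r}$.

For the converse, put
$$d=s\wedge\lfloor\sqrt p\rfloor,\qquad R=\frac dn\log\Big(1+\frac p{d^2}\Big).$$

**Theorem 2 (lower bound).** *Let $\Sigma=I$ and $0<\lambda_0\le1/2$. Suppose $\lambda_0\ll R$ in the general model, or $\lambda_0\ll R\wedge r_3$ in the additive model. Then, for every test, the type I error plus the worst type II error over Gaussian linear alternatives with $\lambda=\lambda_0$ is at least $1-o(1)$.*

These alternatives satisfy (S) with $\kappa=2/\pi$ for every $H\ge2$, because the top slice of a standard normal variable has mean at least $\sqrt{2/\pi}$.

We have $R\asymp r_1\wedge r_2$ if $s\le p^{1/2-\delta}$ for a fixed $\delta>0$, or if $s\gtrsim\sqrt p$. This includes every fixed power of $p$. In these ranges the two theorems give the "if and only if" statements of [1].

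## 3. Proof of Theorem 1

We show that, for each relevant $j$ and some constant $\gamma>0$,
$$T_j\le O_P(r_j)\quad\text{under the null},\tag{1}$$
$$T_j\ge(\gamma-o_P(1))\,\lambda-O_P(r_j)\quad\text{under the alternative}.\tag{2}$$
This suffices: (1) controls the type I error, and (2), applied to the $j$ with the smallest threshold, controls the type II error. Note that the hypotheses on $\lambda$ imply $n\lambda\to\infty$.

### Step 1. One slice mean

**Lemma.** *For every $h$ and every deterministic unit vector $v$,*
$$\mathbb E\,|v\cdot(\bar x_h-\mu_h)|\le H\Big(2\sqrt{K/n}+n^{-1/4}\sqrt\lambda\Big).$$
*In particular, if $n\lambda\to\infty$, then $v\cdot\bar x_h=v\cdot\mu_h+o_P(\sqrt\lambda)$.*

*Proof.* Put $D_i=\mathbf 1\{i\in S_h\}-\mathbf 1\{U_i\in I_h\}$. For each $l$, one of the sets $S_1\cup\dots\cup S_l$ and $\{i:U_i\le l/H\}$ contains the other. They therefore differ in $|\mathrm{Bin}(n,l/H)-nl/H|$ indices, which has mean at most $\sqrt n/2$. Taking $l=h-1$ and $l=h$ gives $\mathbb E\sum_iD_i^2\le\sqrt n$.

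Let $\xi_i=v\cdot x_i$ and $m_i=\mathbb E[\xi_i\mid U_i]$. Then $\mathbb E\xi_i^2\le K$ and $\mathbb Em_i^2=v^\top\Lambda v\le\lambda$. Write
$$c\,v\cdot(\bar x_h-\mu_h)=\Big(\sum_i\xi_i\mathbf 1\{U_i\in I_h\}-c\,v\cdot\mu_h\Big)+\sum_iD_i(\xi_i-m_i)+\sum_iD_im_i .$$

The first term is a centered i.i.d. sum, so its second moment is at most $nK$. Given $U_1,\dots,U_n$, the $D_i$ are fixed and the $\xi_i-m_i$ are independent and centered. So the second term also has second moment at most $nK$. By Cauchy–Schwarz, the third term has expected absolute value at most $(\sqrt n\cdot n\lambda)^{1/2}$. Divide by $c=n/H$. ∎

Splitting $\xi_i$ into $m_i$ and a conditionally independent residual is classical in the study of SIR; see [9].

### Step 2. Comparing the sparse statistics

We have
$$\beta^\top\widehat\Lambda\beta\le T_2^{\rm sp}\le T_2^{\rm sdp}\le T_2^{\rm diag}.\tag{3}$$
For the first inequality, take $v=\beta$. For the second, take $M=vv^\top$ and use $|v|_1^2\le ks$. The third holds because no entry of a positive semidefinite matrix exceeds its largest diagonal entry in absolute value.

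### Step 3. The null

The slices are independent of the $x_i$. Hence the vectors $u_h=\sqrt c\,\bar x_h$ are i.i.d. $N(0,\Sigma)$, and $n\widehat\Lambda=\sum_hu_hu_h^\top$.

The matrix $n\widehat\Lambda$ has the same largest eigenvalue as the $H\times H$ Gram matrix $(u_h\cdot u_l)$. This Gram matrix has mean $(\operatorname{tr}\Sigma)I_H$, and each entry has variance at most $2\operatorname{tr}\Sigma^2\le2K^2p$. Since $H$ is fixed, $T_1=O_P(r_1)$.

A union bound over the $Hp$ coordinates $u_{hj}$ gives
$$\mathbb P\big(n\max_j\widehat\Lambda_{jj}>Ht\big)\le2Hp\,e^{-t/(2K)}.\tag{4}$$
With (3), this gives $T_2=O_P(r_2)$.

In the additive model, $T_3$ has mean $0$ and variance $2/n$. This proves (1).

### Step 4. The alternative: $T_1$ and $T_2$

Let $e=\Sigma\beta/|\Sigma\beta|$ and $P=I-ee^\top$. Since $\operatorname{cov}(Px,\beta\cdot x)=P\Sigma\beta=0$, the Gaussian vector $Px$ is independent of $(\beta\cdot x,\varepsilon,V)$, and hence of $U$. Consequently:

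- $\Lambda=\lambda ee^\top$, and each $\mu_h$ is a multiple of $e$;
- $\sqrt c\,P\bar x_h\sim N(0,P\Sigma P)$.

Also, $|\Sigma\beta|^2\le K\beta^\top\Sigma\beta$ gives
$$(\beta\cdot e)^2\ge\beta^\top\Sigma\beta/K\ge K^{-2}.\tag{5}$$

By (S), fix $h$ with $|\mu_h|^2\ge\kappa\lambda$. We discard the other slices, using $\widehat\Lambda\succeq\bar x_h\bar x_h^\top/H$. By (3), (5) and the Lemma with $v=\beta$,
$$T_2\ge\frac{(\beta\cdot\bar x_h)^2}{H}\ge\Big(\frac{\kappa}{HK^2}-o_P(1)\Big)\lambda .$$

By Pythagoras,
$$T_1\ge\frac{|\bar x_h|^2}H-\frac{\operatorname{tr}\Sigma}n=\frac{(e\cdot\bar x_h)^2}{H}+\frac{c\,|P\bar x_h|^2-\operatorname{tr}\Sigma}{n}.$$
By the Lemma with $v=e$, the first term on the right is at least $(\kappa/H-o_P(1))\lambda$. The numerator of the second term has mean $-e^\top\Sigma e\in[-K,0]$ and variance at most $2K^2p$. So the second term is $O_P(r_1)$. This proves (2) for $j=1,2$, and hence part (a).

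### Step 5. The alternative: $T_3$

Let $z=\beta\cdot x/\sqrt{\beta^\top\Sigma\beta}\sim N(0,1)$, and write $y=F(z)+\varepsilon$. Put $m(y)=\mathbb E[z\mid y]$. By (5),
$$\rho:=\mathbb E\,m(y)^2=\frac{\lambda(\beta\cdot e)^2}{\beta^\top\Sigma\beta}\ge\frac\lambda K.$$

Consider
$$W=z^2+\varepsilon^2-(z-m(y))^2 .$$
Its mean is $2-(1-\rho)=1+\rho$. Its variance is bounded by an absolute constant, because $\mathbb E\,m(y)^4\le\mathbb Ez^4=3$.

The maps $(z,\varepsilon)\mapsto(z,y)\mapsto(z-m(y),y)$ are shears, so they preserve Lebesgue measure. Therefore
$$\mathbb E\,e^{(W-y^2)/2}=\frac1{2\pi}\iint e^{-[(z-m(y))^2+y^2]/2}\,dz\,d\varepsilon=1.\tag{6}$$
By independence and Markov's inequality, $\mathbb P\big(\sum_i(W_i-y_i^2)>2t\big)\le e^{-t}$. Hence
$$T_3\ge\frac1n\sum_i(W_i-1)-O_P(1/n)\ge\frac\lambda K-O_P(r_3).$$
This proves (2) for $j=3$ and completes the proof of Theorem 1. ∎

Step 5 uses neither (S) nor any assumption on $F$. It is a sample form of Shannon's bound for sending a Gaussian source through a Gaussian channel. In particular, Jensen's inequality applied to (6) gives $\rho\le\mathbb EF(z)^2$.

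**Adaptivity.** If $p\to\infty$, replace the rule $T_2>\tau_2$ by
$$\max_j\widehat\Lambda_{jj}>\frac{3HK\log p}{n}.$$
This rule does not involve $s$. By (4), its type I error is at most $2H/\sqrt p$. By (3) and Step 4, its power tends to $1$ whenever (S) holds and $\lambda\gg r_2$. Diagonal thresholding comes from Johnstone and Lu [10], and was used for variable screening in SIR in [6].

## 4. Proof of Theorem 2

The rate is known for linear models [4]. We include a proof for completeness. It uses Ingster's second-moment method, with the variance of $y$ matched under both hypotheses as in [11].

Let $Q=N(0,I_{p+1})$ be the null law of $(x,y)$. Let $P_\beta$ be the law with
$$y=\sqrt{\lambda_0}\,\beta\cdot x+\sqrt{1-\lambda_0}\,\varepsilon .$$
Under $P_\beta$ we have $\mathbb E[x\mid y]=\sqrt{\lambda_0}\,y\beta$, so $\lambda=\lambda_0$. Moreover,
$$P_\beta=N(0,I+A),\qquad A=\sqrt{\lambda_0}\begin{pmatrix}0&\beta\\\beta^\top&0\end{pmatrix}.$$

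Let $A'$ correspond to another unit vector $\beta'$. The matrix $C=(I+A)^{-1}+(I+A')^{-1}-I$ is positive definite because $\|A\|,\|A'\|<1$. It satisfies $(I+A)\,C\,(I+A')=I-AA'$. The Gaussian integral formula therefore gives
$$\int\frac{dP_\beta}{dQ}\frac{dP_{\beta'}}{dQ}\,dQ=\det(I-AA')^{-1/2}=\frac1{1-\lambda_0\,\beta\cdot\beta'} .$$

Take $d$ disjoint blocks of coordinates, each of size $b=\lfloor p/d\rfloor\ge p/(2d)$. Draw $\beta$ by placing $d^{-1/2}$ at one uniformly chosen position in each block, independently. For two independent draws, $d\,\beta\cdot\beta'\sim\mathrm{Bin}(d,1/b)$.

Let $\bar P=\mathbb E_\beta P_\beta^{\otimes n}$ and $\delta=\lambda_0/R\to0$. Since $(1-u)^{-1}\le e^{2u}$ on $[0,1/2]$,
$$\begin{aligned}
1+\chi^2(\bar P,Q^{\otimes n})
&=\mathbb E\,(1-\lambda_0\,\beta\cdot\beta')^{-n}
\le\Big(1+\frac{e^{2n\lambda_0/d}-1}{b}\Big)^d\\
&\le\exp\Big(\frac{2d^2}p\Big[\Big(1+\frac p{d^2}\Big)^{2\delta}-1\Big]\Big)\le e^{4\delta}.
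\end{aligned}$$
The last step uses $(1+t)^{2\delta}\le1+2\delta t$ for $2\delta\le1$. Thus the total variation distance between $\bar P$ and $Q^{\otimes n}$ tends to $0$. This proves the claim for the general model.

For the additive model, divide $y$ by $\sqrt{1-\lambda_0}$. Each $P_\beta$ becomes an additive alternative with the same $\lambda$. Under $Q$, the response becomes $N(0,(1-\lambda_0)^{-1})$, still independent of $x$. For $n$ observations, the Kullback–Leibler divergence of the additive null from this law is
$$\tfrac n2\big(-\lambda_0-\log(1-\lambda_0)\big)\le\tfrac n2\lambda_0^2\to0 .$$
Pinsker's inequality and the triangle inequality finish the proof. ∎

## 5. Complements

### 5.1. For a fixed model, (S) is automatic

Suppose the law of $(z,y)$ does not depend on $n$, where $z$ is the standardized index, and that $\lambda>0$. Intervals determine finite signed measures, so $\mathbb E[z\mathbf 1\{y\in J\}]\ne0$ for some interval $J$. Since $\mathbb E[x\mid y]=\mathbb E[xz]\,\mathbb E[z\mid y]$, we get $|\mathbb E[x\mathbf 1\{y\in J\}]|=\delta\sqrt\lambda$ for a constant $\delta>0$.

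The event $\{y\in J\}$ is a union of population slices and a remainder of probability at most $2/H$. By Cauchy–Schwarz,
$$\delta\sqrt\lambda\le\max_h|\mu_h|+\sqrt{2\lambda/H}.$$
So (S) holds with $\kappa=\delta^2/4$ for every $H\ge8/\delta^2$.

### 5.2. For varying links, some regularity is necessary

In both examples, $\Sigma=I$ and $z$ is the first coordinate of $x$.

**General model: every test fails.** Let $N=n^3$ and $\omega\in\{\pm1\}^N$. Let $B=\Phi(\varepsilon)$, which is uniform on $(0,1)$, and put
$$y=\omega_{\lceil NB\rceil}\,B\,\operatorname{sign}(z).$$
Knowing $y$ is equivalent to knowing $(B,\operatorname{sign}z)$, so $\lambda=2/\pi$ for every $\omega$.

Now draw $\omega$ uniformly. With probability at least $1-1/n$, the indices $\lceil NB_i\rceil$ are distinct. In that case the signs of the $y_i$ are fair coins, independent of all the $x_i$ and $B_i$. So the mixture is within total variation distance $1/n$ of the null with $y$ uniform on $(-1,1)$.

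**Additive model: the tests of [1] fail.** Let $p=2$, $s=k=1$, $\delta=n^{-3/4}$ and $L=10\sqrt{\log n}$. Choose an interval $J\subset[1,\infty)$ with $\mathbb P(z\in J)=\delta$, and put
$$F(z)=L\,\mathbf 1\{z\in J\}+2L\,\mathbf 1\{-z\in J\}-3L\delta .$$
This link is centered and uniformly sub-Gaussian, and $\operatorname{var}F(z)\ge\rho$ by (6). So it satisfies condition B of [1].

For large $n$, the events $\{y>3L/2\}$ and $\{-z\in J\}$ agree unless $|\varepsilon|>L/3$, which has probability $O(n^{-5})$. Therefore
$$\lambda\ge\frac{\big(\mathbb E[z\mathbf 1\{y>3L/2\}]\big)^2}{\mathbb P(y>3L/2)}\ge(1-o(1))\,\delta\gg r_1\vee r_2.$$

With probability tending to $1$, all $|\varepsilon_i|\le L/3$, and fewer than $c$ observations have $|z_i|\in J$. These observations then all lie in the top slice. So the slices coincide with those for the even link obtained by replacing the coefficient $2L$ with $L$.

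For that even link, the slices depend only on the pairs $(|z_i|,\varepsilon_i)$. Given these pairs, the $x_i$ are independent and centered. Hence $|\bar x_h|^2=O_P(1/n)$, and so $T_1,T_2=O_P(1/n)$. Also $T_3=O_P(r_3)$, since $\mathbb EF(z)^2\ll r_3$ and $\mathbb EF(z)^4\to0$. The power therefore tends to $0$ for all thresholds $\tau_j\gg r_j$.

### 5.3. The correct rate for every sparsity

**Proposition.** *Let $\Sigma=I$ and assume (S). There is a test with vanishing errors against all $\lambda\ge\lambda_0$ if $\lambda_0\gg R$. In the additive model, $\lambda_0\gg R\wedge r_3$ suffices.*

*Proof.* If $s>\sqrt p$, then $R\asymp r_1$ and Theorem 1 applies. For $s\le\sqrt p$, we use a thresholded sum of squares, following [12].

Put $t=2\log(1+p/s^2)$ and $\phi(a)=(a^2-t)_+$. For $\zeta\sim N(0,1)$, we have $\nu:=\mathbb E\phi(\zeta)\le1$ and
$$\mathbb E\phi(\zeta)^2\le\int_0^\infty4w\,e^{-(t+w)/2}\,dw\le\frac{16s^2}p.$$
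With $u_h=\sqrt c\,\bar x_h$, define
$$T_4=\frac1n\max_h\sum_{j=1}^p\big(\phi(u_{hj})-\nu\big).$$
Under the null, $T_4=O_P(s/n)$.

Under the alternative, take $h$ as in Step 4. The coordinates of $u_h$ outside the support of $\beta$ are still i.i.d. $N(0,1)$, so they contribute $O_P(s)$ to the sum. The coordinates in the support contribute at least $(\beta\cdot u_h)^2-s(t+1)$. We have $s(t+1)=O(nR)$, and the Lemma gives $(\beta\cdot u_h)^2/n\ge(\kappa/H-o_P(1))\lambda$.

Thus $T_4$ satisfies (1) and (2) with $r_4=R$. Use $T_4$, together with $T_3$ in the additive model. ∎

With Theorem 2, this determines the boundary for $\Sigma=I$ and every $s$. It is $R$ in the general model, provided $R\to0$, and $R\wedge n^{-1/2}$ in the additive model.

For $s=\lfloor\sqrt p/\log p\rfloor$ and $p\to\infty$,
$$R\asymp\frac{\sqrt p\,\log\log p}{n\log p}\ll r_1\wedge r_2.$$
So the lower bound in Corollary 1 of [1] needs the correction made in Theorem 2. The same effect was already known for Gaussian means [12] and for linear regression [4].
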